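# On the flat-space limit of the one-dimensional conformal bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every two-dimensional S-matrix allowed by analyticity, crossing and unitarity is a limit, as the external dimension tends to infinity, of exact unitary solutions of the one-dimensional crossing equation. Bound states and inelasticity are allowed.

Two consequences follow: (i) conformal bootstrap bounds converge to S-matrix bootstrap bounds whenever no pole can be cancelled by a crossed pole; (ii) the sine-Gordon bound on OPE coefficients, found numerically by Paulos, Penedones, Toledo, van Rees and Vieira and derived as an upper bound by Mazáč and Paulos, is asymptotically attained.

We also show that finite products of CDD factors are limits of correlators that saturate a bootstrap bound, as proposed by Córdova, He and Paulos.

## 1. Introduction

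### 1.1. Context and background

A bootstrap problem asks for all functions that obey a few consistency conditions of quantum field theory, without reference to a model. Two much-studied examples are the conformal bootstrap [15] on the line and the S-matrix bootstrap in two space-time dimensions [14]. A massive theory in $\mathrm{AdS}_2$ gives a solution of the first, and should give a solution of the second as the radius of curvature grows. We ask whether the two sets of axioms become equivalent in this limit.

To state the question precisely, put $N=2\Delta_\phi$, $\Omega=\mathbb C\setminus((-\infty,0]\cup[1,\infty))$ and
$$k_\Delta(z)=z^\Delta\,{}_2F_1(\Delta,\Delta;2\Delta;z),\qquad G_\Delta(z)=z^{-N}k_\Delta(z).$$

**Definition 1.1.** A *unitary solution* is given by a positive measure $\mu$ on $(0,\infty)$ such that
$$\mathcal G(z)=z^{-N}+\int G_\Delta(z)\,d\mu(\Delta)$$
converges on $(0,1)$ and satisfies $\mathcal G(z)=\mathcal G(1-z)$. The support of $\mu$ is its *spectrum*.

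For the scattering of identical particles of unit mass we use the variable $z=1-s/4$. The physical cut is then $z<0$, and a bound state of mass $m$ gives a pole at $x=1-m^2/4$. Call a holomorphic function $R$ on $\Omega$ *symmetric* if $R(z)=R(1-z)=\overline{R(\bar z)}$.

**Definition 1.2.** Let $X\subset[0,1)$ be compact. An *S-matrix with poles in $X$* is a pair $(S,\nu)$, where $\nu$ is a finite positive measure on $X$,
$$S(z)=R(z)+\int_X\Big(\frac{\sqrt z}{z-x}+\frac{\sqrt{1-z}}{1-z-x}\Big)d\nu(x)\tag{1.1}$$
for a symmetric $R$ with bounded real part, and $|S(y+i0)|\le1$ for almost every $y<0$. The set of such pairs is denoted by $\mathcal S(X)$.

For finite $X\subset(0,1)$ this is the usual class of [14]. Namely, $|S|\le1$ on the cuts, and $S$ is a bounded symmetric function plus $\sum_j\kappa_jT_{x_j}$, where
$$T_x(z)=\frac1{z-x}+\frac1{1-z-x},\qquad \kappa_j=\sqrt{x_j}\,\nu(\{x_j\})\ge0 .$$
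Formula (1.1) also allows a continuum of masses that reaches the threshold.

The evidence that the two problems agree is of three kinds.

**I.** *Numerics.* Paulos, Penedones, Toledo, van Rees and Vieira [13] maximised the squared OPE coefficient $\mu(\{m\Delta_\phi\})$ when all other dimensions are at least $2\Delta_\phi$. Their extrapolation to $\Delta_\phi=\infty$ matches the largest coupling allowed in flat space [2, 14]. That coupling is attained, up to sign, by the sine-Gordon amplitude
$$S_m=\frac{\sqrt{s(4-s)}+m\sqrt{4-m^2}}{\sqrt{s(4-s)}-m\sqrt{4-m^2}}.$$

**II.** *Analytic functionals.* Building on [9], Mazáč and Paulos [10] evaluated a family of functionals by the saddle-point method and optimised within it. They identified $S_m$ from the optimal functional and obtained the asymptotic upper bound
$$\mathcal A(m,\Delta_\phi)=\sqrt{64\pi\Delta_\phi}\;\frac{m^{3/2}\sqrt{2-m}}{|m^2-2|\sqrt{2+m}}\left[\frac{(2-m)^{2-m}(2+m)^{2+m}}{4^{m+2}}\right]^{\Delta_\phi}.\tag{1.2}$$

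**III.** *Limits of correlators.* Following [8], Córdova, He and Paulos [1] showed that, under a gap assumption, limits of unitary solutions are analytic, crossing symmetric and unitary. See [16] for higher dimensions.

The converse direction has, to our knowledge, remained unproved. It is argued in [1] that finite products of CDD factors arise as limits, and proposed that the correlators can be taken to saturate a bound. Ghosh, Paulos and Suchel [4] support this with numerical and asymptotic constructions. Herček and Levine [6] recently proved that OPE maximisers exist at fixed $\Delta_\phi$, but their theorem does not determine the maximum. A functional can only exclude solutions, so the conformal bootstrap could still have been strictly stronger than the S-matrix bootstrap in the limit.

### 1.2. Main results

Let $\mathcal U_N(X)$ be the set of unitary solutions with spectrum in $\{N\sqrt{1-x}:x\in X\}\cup[N,\infty)$. Put
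$$\gamma_M(\Delta)=\frac{\Gamma(2\Delta)}{\Gamma(\Delta)^2}\,\frac{\Gamma(M-1)^2}{\Gamma(M+\Delta-1)\,\Gamma(M-\Delta)} .$$
The *coupling measure* $\nu_{\mathcal G}$ is the image of $\mathbf 1_{\Delta<N}\,\gamma_{N+1/2}(\Delta)\,d\mu(\Delta)$ under $\Delta\mapsto1-(\Delta/N)^2$.

As in [1], correlators are compared on the set
$$U=\{z\in\Omega:\ |z|>1,\ |1-z|>1\},$$
where the disconnected terms $z^{-N}$ and $(1-z)^{-N}$ tend to zero. We write $\mathcal G_N\to(S,\nu)$ if $\mathcal G_N\to S$ locally uniformly on $U$ and $\nu_{\mathcal G_N}\to\nu$ weakly. This is convergence in the metrisable space $\mathcal E=\mathrm{Hol}(U)\times\mathcal M_+(X)$.

Our main result is that every S-matrix occurs.

**Theorem 1.3.** *Let $X\subset[0,1)$ be compact and $(S,\nu)\in\mathcal S(X)$. For all large real $N$ there is $\mathcal G_N\in\mathcal U_N(X)$ such that $\mathcal G_N\to(S,\nu)$ as $N\to\infty$. The spectrum of $\mathcal G_N$ is contained in the union of $N+\mathbb N_0$ and a finite set.*

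Call $X$ *unscreened* if $X\cap(1-X)=\emptyset$. This is the "weak OPE condition" of [1].

**Theorem 1.4.** *Consider sequences $\mathcal G_N\in\mathcal U_N(X)$ along which $N\to\infty$.*

1. *If $\nu_{\mathcal G_N}(X)$ is bounded, a subsequence converges to an element of $\mathcal S(X)$. Thus the set of all limits is exactly $\mathcal S(X)$.*
2. *One has $\limsup\nu_{\mathcal G_N}(X)<\infty$ for every sequence if and only if $X$ is unscreened.*
3. *If $X$ is unscreened and $\Lambda:\mathcal E\to\mathbb R$ is continuous, then*
$$\lim_{N\to\infty}\ \sup_{\mathcal G\in\mathcal U_N(X)}\Lambda(\mathcal G,\nu_{\mathcal G})=\max_{\mathcal S(X)}\Lambda .$$

The first assertion of (1) and the "if" part of (2) are, in substance, the conclusions of [1]. We give an independent proof with uniform estimates. The remaining assertions rest on Theorem 1.3. Part (3) covers the first scenario of [13] for $m\neq\sqrt2$, and the second for $m_b>\sqrt3$. In the first scenario the answer is explicit.

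**Theorem 1.5.** *Let $0<m<2$, $m\ne\sqrt2$. The supremum of $\mu(\{m\Delta_\phi\})$ over unitary solutions with spectrum in $\{m\Delta_\phi\}\cup[2\Delta_\phi,\infty)$ equals $(1+o(1))\,\mathcal A(m,\Delta_\phi)$ as $\Delta_\phi\to\infty$. Every family that attains this value asymptotically converges on $U$ to $\operatorname{sgn}(m^2-2)\,S_m$. If $m>\sqrt2$, the same holds for spectra in $[m\Delta_\phi,\infty)$.*

The proposal of [1] on CDD factors is proved in Corollary 5.2.

The proof of Theorem 1.3 is an interpolation argument. The blocks $G_{N+n}$, $n\ge0$, form a basis, and any other block can be completed to a crossing-symmetric function by adding a series in this basis. This is the mechanism of the Polyakov bootstrap [11], in the elementary form given by Mazáč, Rastelli and Zhou [12, §2]. Following [4], we call the completions *crossing blocks*.

Crossing is then exact by construction, and the difficulty is to make infinitely many coefficients positive at once. The main new estimate, Proposition 3.3, says that the $n$-th coefficient functional is close to a point evaluation, uniformly in $n$. Using it, we insert finitely many operators, at positions suggested by the phase-shift formula of [13], so that all coefficients become positive.

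Section 2 collects preliminaries, and Section 3 proves the uniform estimates. Theorem 1.3 is proved in Section 4, and Theorems 1.4 and 1.5 in Section 5. Section 6 contains further comments.

## 2. Preliminaries

### 2.1. Conformal blocks

On $\Omega_0=\mathbb C\setminus[1,\infty)$ put $v=\sqrt{1-z}$ and $\rho=(1-v)/(1+v)$. Then $\rho$ maps $\Omega_0$ onto the unit disc, and
$$z=\frac{4\rho}{(1+\rho)^2},\qquad 1-z=\Big(\frac{1-\rho}{1+\rho}\Big)^2,\qquad 1-|\rho|^2=\frac{4\operatorname{Re}v}{|1+v|^2}.$$
A classical quadratic transformation (see [7]) gives
$$k_\Delta(z)=(4\rho)^\Delta\phi_\Delta(\rho^2),\qquad \phi_\Delta(t)={}_2F_1(\tfrac12,\Delta;\Delta+\tfrac12;t).\tag{2.1}$$
For $\Delta>0$, the Taylor coefficients of $\phi_\Delta$ lie between $0$ and those of $(1-t)^{-1/2}$. Hence the expansion of a unitary solution converges locally uniformly in $\Omega$, and
$$|z^{-M}k_\Delta(z)|\le4^\Delta\,|1-v|^{\Delta-M}\,|1+v|^{-\Delta-M}\,\frac{|1+v|}{2\sqrt{\operatorname{Re}v}}.\tag{2.2}$$
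This is $O(|z|^{1/2-M})$ at infinity in each region $\operatorname{Re}v\ge c>0$, which justifies the contour shifts below.

We use two weights:
$$\lambda=\frac{|1+\rho|}{1-|\rho|}\ge1,\qquad \ell(z)=\min\big(1,\operatorname{dist}(z,[1,\infty))\big).$$
We have $\frac{|1+v|}{2\operatorname{Re}v}\le\lambda\le\frac{|1+v|}{\operatorname{Re}v}$ and $\operatorname{dist}(z,[1,\infty))\ge(\operatorname{Re}v)^2$. Therefore
$$\ell^{-1}\le4\lambda^2\ \text{ on }\Omega_0,\qquad \lambda\le2\sqrt2\ \text{ on }\operatorname{Re}z\le\tfrac12.\tag{2.3}$$

### 2.2. The Cauchy splitting

Let $\Delta\ge1$, $M\ge4$ and $0<a<1$. Integrating upwards, set
$$\frac1{2\pi i}\int_{\operatorname{Re}\zeta=a}\frac{\zeta^{-M}k_\Delta(\zeta)}{z-\zeta}\,d\zeta=\begin{cases}C^M_\Delta(z),&\operatorname{Re}z>a,\\-D^M_\Delta(z),&\operatorname{Re}z<a.\end{cases}$$
These functions do not depend on $a$, and Cauchy's formula gives $z^{-M}k_\Delta=C^M_\Delta+D^M_\Delta$. So $C^M_\Delta$ continues to $\mathbb C\setminus(-\infty,0]$ and $D^M_\Delta$ continues to $\Omega_0$. They are $O(1/(1+|z|))$ on $\operatorname{Re}z\ge\frac12$ and on $\operatorname{Re}z\le\frac12$ respectively, locally uniformly in $\Delta$.

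**Lemma 2.1.** *For $\Delta\ge1$ and $M>3/2$,*
$$\frac1{2\pi i}\int_{\operatorname{Re}\zeta=a}\zeta^{-M}k_\Delta(\zeta)\,d\zeta=\gamma_M(\Delta).$$
*Consequently $D^M_\Delta(z)=\sum_{j\ge0}\gamma_{M+1+j}(\Delta)z^j$ for $|z|<1$. In particular $D^M_\Delta>0$ on $(0,1)$ if $\Delta<M$.*

*Proof.* For $M<\Delta+1$, collapse the contour onto the negative axis. The integral becomes
$$\frac{\sin\pi(M-\Delta)}\pi\int_0^\infty t^{\Delta-M}\,{}_2F_1(\Delta,\Delta;2\Delta;-t)\,dt=\frac{\sin\pi(M-\Delta)}\pi\,\frac{\Gamma(2\Delta)\Gamma(\Delta-M+1)\Gamma(M-1)^2}{\Gamma(\Delta)^2\Gamma(\Delta+M-1)},$$
by the standard Mellin transform of ${}_2F_1$. This equals $\gamma_M(\Delta)$ by the reflection formula. The general case follows by analytic continuation in $M$. Expanding the Cauchy kernel gives the Taylor series. ∎

We also record the recurrence
$$(M-\Delta)(M+\Delta-1)\,\gamma_{M+1}(\Delta)=(M-1)^2\gamma_M(\Delta).\tag{2.4}$$

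### 2.3. The basis of integer-spaced blocks

Let $N\ge4$ and $p=2N-1$. For $H=\sum_jH_jz^j$ define
$$\omega_n=\frac{(N)_n^2}{n!\,(n+p)_n}>0,\qquad L_n[H]=\sum_{j=0}^nc_jH_j,\qquad c_j=\frac{(-n)_j(n+p)_j}{(N)_j^2}.$$
Throughout, $h$ stands for $N+n$.

**Lemma 2.2.** *Every $H$ holomorphic in $\Omega_0$ has the locally uniformly convergent expansion*
$$H=\sum_{n\ge0}(-1)^n\omega_nL_n[H]\,G_{N+n}.$$
*For $0<r<1$,*
$$4^n\omega_n|L_n[H]|\le\frac{\sqrt2\,r^{-n}}{\sqrt{1-r^2}}\int_{|\rho|=r}|1+\rho|^{-p}\,|1-\rho|\,|H|\,\frac{|d\rho|}{2\pi r}.\tag{2.5}$$
*Moreover, for $\Delta\ne h$,*
$$L_n[1]=1,\qquad L_n[(1-z)^{-N}]=(-1)^n,\qquad L_n[D^N_\Delta]=\frac{(N-1)^2\gamma_N(\Delta)}{(h-\Delta)(h+\Delta-1)}.\tag{2.6}$$

*Proof.* Since $G_{N+n}=z^n+\cdots$, there is a unique formal expansion $H=\sum b_nG_{N+n}$. We compute $b_n$ by the residue pairing of [5]. Assume first that $2N\notin\mathbb Z$.

The functions $k_h$ and $k_{1-h}$ solve $z^2((1-z)f')'=h(h-1)f$. For $h'\in N+\mathbb N_0$ with $h'\ne h$, the function $z^{-2}k_{1-h}k_{h'}$ is therefore a multiple of the derivative of the Laurent series $(1-z)(k_{1-h}'k_{h'}-k_{1-h}k_{h'}')$. So its residue at $0$ vanishes. For $h'=h$ the residue is $1$. Hence
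$$b_n=\operatorname{Res}_{z=0}z^{N-2}k_{1-h}H=\sum_{j\le n}\frac{(1-h)_{n-j}^2}{(n-j)!\,(2-2h)_{n-j}}H_j=(-1)^n\omega_nL_n[H].$$
By (2.1) and $z^{-2}dz=(1-\rho^2)\,d\rho/(4\rho^2)$, we also have
$$4^nb_n=\operatorname{Res}_{\rho=0}\ \rho^{-n-1}(1+\rho)^{-p}(1-\rho)\,\psi(\rho^2)\,H,$$
where
$$\psi(t)=\sum_{j\le n/2}\frac{(1/2)_j}{j!}\,t^j\prod_{i=1}^j\frac{h-i}{h-i-\frac12}.$$
Both final formulas for $b_n$ extend to all $N\ge4$ by continuity.

Since $y/(y-\frac12)\le\sqrt{y/(y-1)}$, the product in $\psi$ is at most $\sqrt{(h-1)/(h-j-1)}\le\sqrt2$. This proves (2.5). Together with $|G_{N+n}|\le4^N(4|\rho|)^n(1-|\rho|^2)^{-1/2}$, it proves convergence.

The first identity in (2.6) is clear, and the second is the Chu–Vandermonde formula. For the third, put $t_j=(N+j-1)^2\gamma_{N+j}(\Delta)c_j$. By (2.4),
$$t_j-t_{j+1}=(h-\Delta)(h+\Delta-1)\,\gamma_{N+j+1}(\Delta)\,c_j.$$
Sum over $0\le j\le n$, and use Lemma 2.1 and $t_{n+1}=0$. ∎

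### 2.4. Notation and conventions

We put
$$N'=N-\tfrac12,\qquad \xi(\Delta)=1-\Big(\frac{\Delta-1/2}{N'}\Big)^2,\qquad z_n=\xi(N+n)\le0.$$
Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $N$, $M$, $n$ and $\Delta$ from now on.

A symmetric function is a holomorphic function of $w=\sqrt{z(1-z)}$ in the right half-plane, and so of $\beta=(1-2w)/(1+2w)$ in the unit disc. Let $\mathcal H^2$ and $\mathcal H^\infty$ be the symmetric functions that lie in the Hardy spaces of the variable $\beta$. The unit circle corresponds to the two sides of the negative axis, and arc length is comparable to $|y|^{-1/2}dy$ near $y=0$.

We use three standard facts [3]:

- A symmetric $R$ satisfies $\|R\|_{\mathcal H^2}\le\sqrt2\sup|\operatorname{Re}R|$.
- A function in $\mathcal H^2$ has nontangential boundary values almost everywhere.
- Such a function is the Poisson integral of its boundary values.

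## 3. Uniform estimates for crossing blocks

### 3.1. The Cauchy part of a block

We first show that $C^M_\Delta$ behaves like a simple pole with residue $\gamma_M(\Delta)$.

**Lemma 3.1.** *Fix $0<\epsilon<1$ and put $\eta=\epsilon^2/3$. Let $M$ be large and $\epsilon M\le\Delta\le M-\frac12$. Write $C,D,\gamma$ for $C^M_\Delta,D^M_\Delta,\gamma_M(\Delta)$, and let $x=1-(\Delta/M)^2$. For $z\notin(-\infty,0]$ and $y<0$, with constants depending only on $\epsilon$:*

1. *$|(z-x)C(z)/\gamma-1|\lesssim M^{-1/4}$ if $|z|\ge1-\eta$;*
2. *$|z^MC(z)|/\gamma\lesssim M(1-\eta)^M$ if $|z|\le1-\eta$;*
3. *$|(x-y)D(y)/\gamma-1|\lesssim M^{-1/4}/|y|$.*

*Proof.* Put $u=\Delta/M$, $\delta=M-\Delta\ge\frac12$ and $g=z^{-M}k_\Delta$. Note that $0<x\le1-3\eta$. Stirling's formula gives
$$\gamma\asymp4^\Delta\,\frac{\sqrt\delta}M\,(1-u)^{-\delta}(1+u)^{-M-\Delta}.$$
So for $\operatorname{Re}v\ge u$, (2.2) yields
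$$\frac{|g|}\gamma\lesssim\frac{M|1+v|}{\sqrt\delta}\Big|\frac{1-u}{1-v}\Big|^\delta\Big|\frac{1+u}{1+v}\Big|^{M+\Delta}=\frac{M|1+v|}{\sqrt\delta}\Big(\frac x{|z|}\Big)^\delta\Big|\frac{1+u}{1+v}\Big|^{2\Delta}.\tag{3.1}$$

Move the contour to the parabola $\Pi=\{1-(u+it)^2:t\in\mathbb R\}$. It has vertex $x$ and opens to the right. By Lemma 2.1, the complex measure $d\tau=g\,d\zeta/(2\pi i\gamma)$ on $\Pi$ has total mass $1$.

Bernoulli's inequality gives $(1+M^2t^2/\delta^2)^{2\delta}\ge M^2t^2/\delta$. Since $1-u=\delta/M$, it follows from (3.1) that
$$\int_\Pi|\zeta-x|\,|d\tau|\lesssim\frac M{\sqrt\delta}\int_{\mathbb R}|t|(1+|t|)^3\Big(\frac\delta{M^2t^2}\Big)^{1/4}\Big(1+\frac{t^2}4\Big)^{-M/2}dt\lesssim M^{-1/4}.$$
Thus $J(z)=\int(z-\zeta)^{-1}d\tau(\zeta)$ satisfies
$$|(z-x)J(z)-1|\lesssim M^{-1/4}/\operatorname{dist}(z,\Pi).\tag{3.2}$$
To the right of $\Pi$ we have $C=\gamma J$. To the left, where $\operatorname{Re}v>u$, we have $D=-\gamma J$ and $C=g+\gamma J$. As $\operatorname{dist}(y,\Pi)\ge|y|$, part (3) follows.

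Suppose $|z|\ge1-2\eta$ and $\operatorname{Re}v\ge u$. Then $|v^2-u^2|=|z-x|\ge\eta$, so $|v-u|\ge\eta/3$ and $|1+v|^2\ge(1+u)^2+\eta^2/9$. Since $|z-x|\lesssim|1+v|^2$, (3.1) shows that $(z-x)g/\gamma$ is exponentially small in $M$, uniformly in this region. Therefore $Y=(z-x)C/\gamma-1$ satisfies
$$|Y(z)|\lesssim M^{-1/4}\big(1+\operatorname{dist}(z,\Pi)^{-1}\big),\qquad|z|\ge1-2\eta .$$
This proves (1) unless $\operatorname{dist}(z,\Pi)<\epsilon\eta/4$.

In the remaining case, consider the disc of radius $\epsilon\eta/4$ about $z$. It avoids the negative axis, because points $\zeta\in\Pi$ with $|\zeta|\ge1-2\eta$ have $|\operatorname{Im}\zeta|\ge2\epsilon\eta/3$. On this disc $|Y|^{1/2}$ is subharmonic, and the area integral of $\operatorname{dist}(\cdot,\Pi)^{-1/2}$ is uniformly bounded. The sub-mean value inequality gives (1).

For (2), apply the maximum principle to the bounded function $z^MC/\gamma=(k_\Delta-z^MD)/\gamma$ on the disc $|z|<1-\eta$ slit along the negative axis. On the circle use (1). On the slit, (3.1) gives $|y|^M|g|/\gamma\lesssim M|y|^\Delta x^\delta\le M(1-\eta)^M$, and (3) gives $|D(y)|/\gamma\lesssim|y|^{-2}$. ∎

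**Lemma 3.2.** *If $N<\Delta\le N/\epsilon$ and $\Delta-N\notin\mathbb Z$, then*
$$\Big|\frac{C^N_\Delta(z)}{\gamma_N(\Delta)}-\frac1{z-\xi(\Delta)}\Big|\lesssim_\epsilon\frac{N^{-1/2}}{\operatorname{dist}(z,(-\infty,0])^2}.$$

*Proof.* For $y<0$ we have $G_\Delta(y\pm i0)=e^{\pm i\pi(\Delta-N)}|G_\Delta(y)|$. Collapsing the contour gives
$$C^N_\Delta(z)=\gamma_N(\Delta)\int\frac{d\tau(y)}{z-y}$$
for a probability measure $\tau$ on $(-\infty,0)$. By Lemma 2.1 and (2.4), for $j=1,2$,
$$\int y^jd\tau=\frac{\gamma_{N-j}(\Delta)}{\gamma_N(\Delta)}=\xi(\Delta)^j+O(1/N).$$
Hence $\int|y-\xi(\Delta)|\,d\tau\lesssim N^{-1/2}$, and the claim follows. ∎

### 3.2. The coefficient functionals

The next estimate shows that $L_n$ is essentially evaluation at $z_n$. It tolerates a singularity at $z=1$ as strong as that of the crossed identity block.

**Proposition 3.3.** *Let $N\ge4$, $n\ge0$ and $B\ge0$. Suppose that $H$ is holomorphic in $\Omega_0$ and*
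$$|H(z)|\le\Big(\frac{|z-z_n|}{1-z_n}+B\Big)\ell(z)^{-2}+B\,|1-z|^{-N}.$$
*Then $|L_n[H]|\lesssim N^{-1/2}+B$, with an absolute constant.*

*Proof.* For $n=0$ we have $L_0[H]=H(0)$ and $z_0=0$, so the claim is clear. For $n\ge1$ apply (2.5) with $r=n/(n+p)$. The point $\rho=-r$ corresponds exactly to $z=z_n$.

The duplication formula and the inequality $y^2\ge(y-\frac12)(y+\frac12)$ give
$$4^n\omega_n=\frac{(p)_n}{n!}\,\frac{(N)_n}{(N-\frac12)_n}\ge\frac{(p)_n}{n!}\sqrt{1+\frac{2n}p}\ge\frac{(p)_n}{n!}\,(1-r^2)^{-1/2}.$$
By Stirling's formula, uniformly in $n,p\ge1$,
$$\frac{(p)_n}{n!}\,r^n(1-r)^p\asymp\sqrt{\frac p{n(n+p)}}.$$
Write $\rho=-re^{i\theta}$ with $|\theta|\le\pi$, and put $t=2\sqrt r\,\theta/(\pi(1-r))$. Then $d\theta=\frac\pi2\,p\,(n(n+p))^{-1/2}dt$, and (2.5) becomes
$$|L_n[H]|\lesssim\sqrt p\int_{|\theta|\le\pi}\lambda^{-p}\,|1-\rho|\,|H|\,dt.$$

On this circle
$$\lambda^2=1+\frac{4r\sin^2(\theta/2)}{(1-r)^2}\ge1+t^2 .$$
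Also $|dz/d\theta|\le8r(1-r)^{-3}$, so $|z-z_n|\le4\pi|t|\,(1-z_n)$. By (2.3), the first term in the hypothesis therefore contributes at most a constant times
$$\sqrt p\int_{\mathbb R}(|t|+B)(1+t^2)^{-(p-4)/2}dt\lesssim p^{-1/2}+B.$$

For the second term, note that
$$|1+\rho|^{-p}\,|1-\rho|\,|1-z|^{-N}=|1-\rho|^{-p}\,|1+\rho|.$$
The substitution $\rho\mapsto-\rho$ shows that $B|1-z|^{-N}$ contributes exactly as much as the constant $B$. ∎

Define the crossing block
$$Q_\Delta(z)=C^N_\Delta(z)+C^N_\Delta(1-z),$$
which is symmetric by construction.

**Corollary 3.4.** *Let $N$ be large and $\Delta\in[\epsilon N,N-\frac12]\cup(N,N/\epsilon]$, with $\Delta\notin N+\mathbb N_0$. Then*
$$Q_\Delta=G_\Delta+\gamma_N(\Delta)\sum_{n\ge0}(-1)^n\omega_n\Big[\frac{(N-1)^2}{(\Delta-h)(\Delta+h-1)}+\frac1{1-z_n-\xi(\Delta)}+O_\epsilon(N^{-1/4})\Big]G_{N+n},$$
*and the error is uniform in $n$ and $\Delta$.*

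*Proof.* The difference $Q_\Delta-G_\Delta=-D^N_\Delta(z)+C^N_\Delta(1-z)$ is holomorphic in $\Omega_0$, so Lemma 2.2 applies. The first term in the bracket comes from (2.6).

Let $x=\xi(\Delta)$ if $\Delta>N$, and $x=1-(\Delta/N)^2=\xi(\Delta)+O(1/N)$ otherwise. In both cases $1-z_n-x\gtrsim1-z_n$. It suffices to check that
$$H(z)=\frac{C^N_\Delta(1-z)}{\gamma_N(\Delta)}-\frac1{1-z_n-x}$$
satisfies, up to a constant factor, the hypothesis of Proposition 3.3 with $B=N^{-1/4}$. We use the identity
$$\frac1{1-z-x}-\frac1{1-z_n-x}=\frac{z-z_n}{(1-z-x)(1-z_n-x)}.$$
There are three cases.

- If $\Delta>N$, apply Lemma 3.2 and $|1-z-x|\ge\ell(z)$.
- If $\Delta<N$ and $|1-z|\ge1-\eta$, apply Lemma 3.1(1) and $|1-z-x|\ge2\eta$.
- If $\Delta<N$ and $|1-z|\le1-\eta$, Lemma 3.1(2) gives $|H|\lesssim N(1-\eta)^N|1-z|^{-N}$. ∎

## 4. Realisation of S-matrices

### 4.1. Reduction to regular S-matrices

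**Lemma 4.1.** *Let $(S,\nu)\in\mathcal S(X)$. Then $\nu(\{0\})=0$. For $\alpha>0$, put $\chi=w/(w+\alpha)$ and $f=\sqrt z\,\chi$. Then*
$$\chi S=B+\int_Xf(x)\,T_x\,d\nu(x),\qquad B\in\mathcal H^\infty,\tag{4.1}$$
*and $x\mapsto f(x)T_x$ is a bounded continuous map from $X\setminus\{0\}$ to $C([-\infty,0])$.*

*Proof.* Taking imaginary parts in (1.1) gives $\operatorname{Im}R(y+i0)\ge\nu(\{0\})|y|^{-1/2}-1$. The left side is integrable against $|y|^{-1/2}dy$ near $0$, so $\nu(\{0\})=0$.

The function $\chi$ is symmetric and $|\chi|\le1$. Thus (4.1) holds with
$$B=\chi R+\int_X\Big(\frac{f(z)-f(x)}{z-x}+\frac{f(1-z)-f(x)}{1-z-x}\Big)d\nu(x).$$
Now $f=z\sqrt{1-z}/(w+\alpha)$ has bounded derivative on $\Omega\cap\{|z|\le a\}$ for each $a<1$, and $|f|\le|z|^{1/2}$ everywhere. So the integrand is uniformly bounded, and $B\in\mathcal H^2$.

The last assertion follows from $0\le f(x)\le x/\alpha$. It shows that $B$ has bounded boundary values, so $B\in\mathcal H^\infty$. ∎

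Call $(S,\nu)$ *regular* if $\sup_{y<0}|S(y+i0)|<1$ and
$$S(z)=c+\Phi(z)+\Phi(1-z),\qquad \Phi(z)=\sum_j\frac{\kappa_j}{z-x_j}+\frac1\pi\int_{-\infty}^0\frac{I(y)}{y-z}\,dy,\tag{4.2}$$
with $\nu=\sum_j\kappa_jx_j^{-1/2}\delta_{x_j}$. Here $c\in\mathbb R$, the sum is finite, $x_j\in X\setminus\{0\}$ and $\kappa_j>0$. The function $I(y)=\operatorname{Im}S(y+i0)$ must be $\frac12$-Hölder with compact support in $(-\infty,0)$.

**Lemma 4.2.** *Regular S-matrices are dense in $\mathcal S(X)$.*

*Proof.* We make successive approximations, each arbitrarily small in $\mathcal E$. By Lemma 4.1, $(\chi S,\chi\nu)\to(S,\nu)$ as $\alpha\to0$, so we start from (4.1).

First, push $\nu$ forward by a map of $X\setminus\{0\}$ to itself that has finite range and is close to the identity. This replaces the integral in (4.1) by a finite sum $T=\sum\kappa_jT_{x_j}$. By dominated convergence the change is uniformly small on the cuts. So $|B+T|\le1+o(1)$ on the circle $|\beta|=1$, where $T$ is continuous.

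Second, replace $B(\beta)$ by $B_r(\beta)=B(r\beta)$. If $P_r$ is the Poisson kernel, then on the circle
$$B_r+T=P_r*(B+T)+(T-P_r*T).$$
So the bound $1+o(1)$ persists as $r\to1$.

Third, in $B_r$ replace $w$ by $\sqrt{(w^2+\alpha')/(1+\alpha'w^2)}$. As $\alpha'\to0^+$ this changes $B_r$ by a uniformly small amount. The new function is holomorphic on the Riemann sphere outside the two compact segments where $z(1-z)\in[-1/\alpha',-\alpha']$. It is $\frac12$-Hölder up to both sides of these segments. Cauchy's formula then puts its sum with $T$ in the form (4.2).

Finally, multiply by a constant slightly smaller than $1$. ∎

### 4.2. Proof of Theorem 1.3

By Lemma 4.2 and a diagonal argument, we may assume that $(S,\nu)$ is regular. For $y\le0$ write $S(y)=S(y+i0)$. This function is continuous, and $s_0=\sup|S(y)|<1$.

Define $\vartheta(y)\in(-1,1)$ and $q(y)\ge0$ by
$$\cos\pi\vartheta=\operatorname{Re}S,\qquad q\sin\pi\vartheta=I,$$
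taking $\vartheta>0$ where $I=0$. Then $\vartheta$ stays a fixed distance from the integers and is continuous where $I\ne0$. Also $q\le s_0$, because $I^2\le|S|^2(1-(\operatorname{Re}S)^2)$.

**Step 1. The construction.** We insert two finite families of operators.

For each pole $x_j$, insert $\Delta=N\sqrt{1-x_j}$ with coefficient $a_\Delta=\kappa_j/\gamma_N(\Delta)>0$.

For each $k\ge1$ with $I(z_{2k})\ne0$, insert
$$\Delta_k=N+2k+\vartheta(z_{2k}),\qquad a_{\Delta_k}=-\frac2\pi\,\frac{(2\Delta_k-1)\,I(z_{2k})}{(N-1)^2\,\gamma_N(\Delta_k)}.$$
By the reflection formula, $\gamma_N(\Delta_k)$ has the sign of $-\sin\pi\vartheta(z_{2k})$. Hence $a_{\Delta_k}>0$.

Summing over all inserted operators, set
$$\mathcal G_N(z)=c+z^{-N}+(1-z)^{-N}+\sum_\Delta a_\Delta Q_\Delta(z).$$
This function is exactly crossing symmetric. By Lemma 2.2 it has a convergent expansion
$$\mathcal G_N=z^{-N}+\sum_\Delta a_\Delta G_\Delta+\sum_{n\ge0}\omega_nd_n\,G_{N+n}.\tag{4.3}$$
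We must show that $\mathcal G_N\to(S,\nu)$ and that $d_n\ge0$ for all $n$.

**Step 2. Convergence.** All inserted dimensions lie in the range of Corollary 3.4 for some fixed $\epsilon$. Moreover
$$a_{\Delta_k}\gamma_N(\Delta_k)=-\tfrac1\pi\,I(z_{2k})\,(z_{2k}-z_{2k+2})\,(1+O(1/N)),\qquad \xi(\Delta_k)=z_{2k}+O(1/N).$$
Hence $\sum_\Delta a_\Delta|\gamma_N(\Delta)|=O(1)$. By convergence of Riemann sums,
$$\sum_\Delta\frac{a_\Delta\gamma_N(\Delta)}{z-\xi(\Delta)}\longrightarrow\Phi(z),\tag{4.4}$$
locally uniformly on $U$ and uniformly on $[1,\infty)$. Lemmas 3.1(1) and 3.2 now give $\mathcal G_N\to S$ on $U$. At $\Delta=N\sqrt{1-x_j}$, Stirling's formula gives $\gamma_{N+1/2}/\gamma_N\to x_j^{-1/2}$, so $\nu_{\mathcal G_N}\to\nu$.

**Step 3. The coefficients.** Combine (2.6), Corollary 3.4, and (4.4) at $z=1-z_n$. Use also the identity $(\Delta-h)(\Delta+h-1)=N'^2(z_n-\xi(\Delta))$. We obtain, uniformly in $n\ge0$,
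$$d_n=1+(-1)^n\Big[c+\Phi(1-z_n)+\sum_j\frac{\kappa_j}{z_n-x_j}+\Sigma_n\Big]+o(1),\tag{4.5}$$
where
$$\Sigma_n=\frac2\pi\sum_kI(z_{2k})\Big(\frac1{h-\Delta_k}-\frac1{h+\Delta_k-1}\Big).$$
We claim that, again uniformly in $n$,
$$\Sigma_n=\frac1\pi\,\mathrm{p.v.}\!\int\frac{I(y)}{y-z_n}\,dy+I(z_n)\cot\frac\pi2\big(n-\vartheta(z_n)\big)+o(1).\tag{4.6}$$

Put $u_i=1+i/N'$, so that $z_i=1-u_i^2$. Let $F(u)=I(1-u^2)$ for $u\ge1$, and $F(u)=0$ otherwise. Then $F$ is $\frac12$-Hölder with compact support. The second fraction in $\Sigma_n$ gives a Riemann sum of mesh $2/N'$, equal to
$$-\frac1\pi\int\frac{F(u)}{u_n+u}\,du+o(1).\tag{4.7}$$

In the first fraction put $j=n-2k$, so that $h-\Delta_k=j-\vartheta(z_{2k})$. Define
$$\Psi_j(u)=F(u)\Big(\frac1{j-\vartheta(1-u^2)}-\frac1j\Big),$$
with $1/j$ omitted when $j=0$, and $\Psi_j=0$ where $F=0$. The first fraction contributes
$$\frac2\pi\sum_{\substack{j>0\\ j\equiv n\ (2)}}\frac{F(u_n-j/N')-F(u_n+j/N')}j\ +\ \frac2\pi\sum_{j\equiv n\ (2)}\Psi_j(u_n-j/N').\tag{4.8}$$

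The first sum in (4.8) is a Riemann sum for
$$\frac1\pi\int_0^\infty\frac{F(u_n-t)-F(u_n+t)}t\,dt=\frac1\pi\,\mathrm{p.v.}\!\int\frac{F(u)}{u_n-u}\,du.$$
The error is $o(1)$ uniformly in $n$. Indeed, the range $t\le t_0$ contributes $O(\sqrt{t_0})$ to both the sum and the integral. For $t\ge t_0$, the integrands are equicontinuous and are supported in two intervals of bounded length. Adding (4.7) and substituting $y=1-u^2$ gives the principal value in (4.6).

Each $\Psi_j$ is continuous, since $\vartheta$ jumps only where $F$ vanishes. It has compact support, and $|\Psi_j|\lesssim(1+j^2)^{-1}$. So in the second sum of (4.8) we may replace $u_n-j/N'$ by $u_n$, with a uniform error $o(1)$. The partial fraction expansion of the cotangent gives the second term of (4.6). This proves the claim.

**Step 4. Positivity.** By Plemelj's formula, the principal value in (4.6) and the first three terms in the bracket of (4.5) add up to $\operatorname{Re}S(z_n)$. The half-angle formulas give
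$$(-1)^n\,I\cot\tfrac\pi2(n-\vartheta)=-q\,\big(1+(-1)^n\cos\pi\vartheta\big).$$
Consequently, uniformly in $n\ge0$,
$$d_n=\big(1-q(z_n)\big)\big(1+(-1)^n\operatorname{Re}S(z_n)\big)+o(1)\ \ge\ (1-s_0)^2+o(1).$$
For large $N$ every coefficient in (4.3) is therefore positive, and $\mathcal G_N\in\mathcal U_N(X)$. ∎

## 5. Convergence of bootstrap bounds

### 5.1. Proof of Theorem 1.4

Let $N$ be large, $\mathcal G\in\mathcal U_N(X)$, $V=\nu_{\mathcal G}(X)$ and $M=N+\frac12$. Split $\mathcal G=z^{-N}+\mathsf C+\mathsf D+E$, where
$$\mathsf C=\sqrt z\int_{\Delta<N}C^M_\Delta\,d\mu,\qquad \mathsf D=\sqrt z\int_{\Delta<N}D^M_\Delta\,d\mu,\qquad E=\int_{\Delta\ge N}G_\Delta\,d\mu.$$
The half-integer shift makes $\mathsf D$ purely imaginary on the negative axis. By Lemma 2.1, $\mathsf D\ge0$ on $(0,1)$. By Lemma 3.1, there are $K$ and $\varepsilon_N\to0$, depending only on $X$, such that
$$|\mathsf C(t)|\le KV+\varepsilon_NV\,t^{-N}\mathbf 1_{t<1}\qquad(t>0).\tag{5.1}$$

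Define the symmetric function
$$R=\mathcal G-z^{-N}-(1-z)^{-N}-\mathsf C(z)-\mathsf C(1-z)=E+\mathsf D-(1-z)^{-N}-\mathsf C(1-z)\tag{5.2}$$
and the nondecreasing function
$$e(r)=\int_{\Delta\ge N}(4r)^{\Delta-N}\phi_\Delta(r^2)\,d\mu.$$
By (2.1), $|E|\le|1+\rho|^{2N}e(|\rho|)$, with equality when $0<\rho<1$.

**Lemma 5.1.** *We have $\sup_\Omega|\operatorname{Re}R|\lesssim1+V$. Moreover $(1-r)^{2N}e(r)\le1+o(1)(1+V)$, locally uniformly in $r\in(0,1)$ and uniformly in $\mathcal G$.*

*Proof.* For $\frac12\le t<1$, crossing and the monotonicity of $k_\Delta$ give
$$E(t)\le\mathcal G(1-t)\le2^{-N}\mathcal G(\tfrac12)\,(1-t)^{-N}.$$
Hence $A=\sup_r(1-r)^{2N}e(r)$ is finite, and $|E|\le A\lambda^{2N}$. By (2.3) and (5.2), $R$ is bounded on $\operatorname{Re}z\le\frac12$, and so on $\Omega$.

On the negative axis $\lambda=1$ and $\operatorname{Re}\mathsf D=0$. By (5.1) and the Poisson representation,
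$$\sup_\Omega|\operatorname{Re}R|\le A+1+KV.$$
Now evaluate (5.2) at $\rho=r\in(0,1)$, and use $\mathsf D\ge0$ and (5.1). This gives
$$e(r)\le(A+1+2KV)(1+r)^{-2N}+(1+\varepsilon_NV)(1-r)^{-2N}.\tag{5.3}$$
Apply (5.3) directly for $r\ge1/N$, and use $e(r)\le e(1/N)$ for $r<1/N$. Since $(1+1/N)^{-2N}\le\frac14$ and $(1-1/N)^{-2N}\le16$, we get
$$A\le\tfrac14(A+1+2KV)+16(1+\varepsilon_NV).$$
So $A\lesssim1+V$. This proves the first claim, and the second follows from (5.3). ∎

Take any sequence $\mathcal G_N\in\mathcal U_N(X)$, and put $\sigma_N=1/(1+V_N)$. By Lemma 5.1 we may pass to a subsequence along which:

- $\sigma_N\to\sigma\in[0,1]$;
- $\sigma_N\nu_{\mathcal G_N}\to\nu$ weakly, where $\nu(X)=1-\sigma$;
- $\sigma_NR_N\to R$ weakly in $\mathcal H^2$.

Then $\sigma_NR_N\to R$ locally uniformly in $\Omega$, so $R$ has bounded real part. Define $S$ by (1.1).

By (5.2) and Lemma 3.1(1), $\sigma_N\mathcal G_N\to S$ locally uniformly on $U$. By (5.2) and Lemma 3.1(1) and (3),
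$$\sigma_NE_N(y+i0)\to S(y+i0)\quad\text{weakly in }L^2(J)\text{ for each compact }J\subset(-\infty,0).\tag{5.4}$$
Lemma 5.1 then shows that $|S(y+i0)|\le\sigma$ almost everywhere. In particular $(S,\nu)\in\mathcal S(X)$.

If $V_N$ is bounded, then $\sigma>0$ and $\mathcal G_N\to(S/\sigma,\nu/\sigma)\in\mathcal S(X)$. With Theorem 1.3, this proves (1).

Suppose next that $X$ is unscreened and $\sigma=0$. Then $S$ has zero nontangential limits on a set of positive measure. By the Luzin–Privalov theorem it vanishes in the upper half-plane. By (1.1), $\int(z-x)^{-1}d\nu$ therefore continues holomorphically, with real values, across $(0,1)\setminus(1-X)$. This open set contains $X\setminus\{0\}$. Stieltjes inversion and Lemma 4.1 give $\nu=0$, contradicting $\nu(X)=1$.

Conversely, suppose that $x$ and $1-x$ both lie in $X$. Since $T_x+T_{1-x}=0$, the pair
$$\big(0,\ t\,x^{-1/2}\delta_x+t\,(1-x)^{-1/2}\delta_{1-x}\big)$$
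lies in $\mathcal S(X)$ for every $t>0$. Theorem 1.3 then produces a sequence with $V_N\to\infty$. This proves (2).

In (3), Theorem 1.3 shows that the lower limit is at least $\sup_{\mathcal S(X)}\Lambda$. Choose a sequence along which $\Lambda$ tends to the upper limit. By (1) and (2) it has a limit point in $\mathcal S(X)$. This gives the reverse inequality and shows that the supremum over $\mathcal S(X)$ is attained. ∎

### 5.2. Proof of Theorem 1.5

Put $x_0=1-m^2/4$, $w_x=\sqrt{x(1-x)}$, $b=w_{x_0}$ and $\varsigma=\operatorname{sgn}(m^2-2)$. Take $X=\{x_0\}$, or $X=[0,x_0]$ if $m>\sqrt2$. In both cases $\varsigma(1-2x)>0$ on $X$, so $X$ is unscreened.

We first solve the flat-space problem, whose answer is known from [2, 14]. Let $(S,\nu)\in\mathcal S(X)$, and regard $S$ as a function of $w$. Note that $T_x=(1-2x)/(w^2-w_x^2)$. Integrate (4.1) against $(w+b)^{-2}$ along the imaginary axis and close the contour to the right. The term $B$ contributes nothing. Letting $\alpha\to0$, we find
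$$\int_X\frac{|1-2x|}{2\sqrt{1-x}}\,\frac{d\nu(x)}{(w_x+b)^2}=-\frac\varsigma{2\pi}\int_{\mathbb R}\frac{S|_{w=it}}{(b+it)^2}\,dt\le\frac1{2\pi}\int_{\mathbb R}\frac{dt}{b^2+t^2}=\frac1{2b}.$$
Therefore
$$\sqrt{x_0}\,\nu(\{x_0\})\le\kappa_*:=\frac{4b^2}{|1-2x_0|}=\frac{m^2(4-m^2)}{2|m^2-2|}.$$
Equality forces $S=\varsigma(w+b)/(w-b)=\varsigma S_m$ on the imaginary axis, and hence everywhere. Conversely, $\varsigma S_m-\kappa_*T_{x_0}$ is bounded, so $\varsigma S_m$ is an S-matrix with poles in $\{x_0\}$ that gives equality.

Let $a_N$ be the supremum in the theorem and $\Delta=m\Delta_\phi$. Theorem 1.3, applied to $\varsigma S_m$ and the set $\{x_0\}$, gives
$$\liminf a_N\gamma_{N+1/2}(\Delta)\ge\kappa_*/\sqrt{x_0}.$$
The map $\nu\mapsto\nu(\{x_0\})$ is upper semicontinuous. So Theorem 1.4(1) and (2) give the matching upper limit. They also show that an asymptotically optimal family has $\varsigma S_m$ as its only limit point.

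Thus $a_N\sim\kappa_*/\gamma_N(\Delta)$. With $u=m/2$, Stirling's formula gives
$$\frac1{\gamma_N(\Delta)}\sim\frac{2\sqrt{\pi N}}{u^{1/2}(1+u)^{3/2}(1-u)^{1/2}}\Big[4^{-u}(1+u)^{1+u}(1-u)^{1-u}\Big]^N.$$
Multiplying by $\kappa_*$ yields (1.2). ∎

### 5.3. An application to CDD factors

A finite product of CDD factors has the form $S_0=\pm P(-w)/P(w)$, where $P$ is a real polynomial and $P(w)$, $P(-w)$ are coprime. We require its poles to describe bound states, that is, the zeros of $P$ in the right half-plane must be simple and lie in $(0,\frac12)$.

Each such zero gives two poles $x$ and $1-x$ with opposite residues. Let $X$ be the set of poles with positive residue. Then $X$ is unscreened, and $S_0$ is an S-matrix with poles in $X$.

**Corollary 5.2.** *There is a real linear functional $\Lambda$, involving finitely many derivatives at $z_0=\frac12+i$, with the following property. For large $N$ it attains its maximum on $\mathcal U_N(X)$, and any choice of maximisers converges to $S_0$.*

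*Proof.* Let $l=\deg P$. Near $z_0\in U$, the function $w$ is a local coordinate with value $w_0=\sqrt5/2$. Put
$$\Lambda(F)=\mp\operatorname{Re}\operatorname{Res}_{w=w_0}\frac{F\,P(w)^2}{(w_0^2-w^2)^{l+1}}.$$
For $(S,\nu)\in\mathcal S(X)$, the function $SP^2$ is holomorphic in the right half-plane and is $O((1+|w|)^{2l})$. Hence
$$\Lambda(S)=\frac1{2\pi}\int_{\mathbb R}\operatorname{Re}\big(S\overline{S_0}\big)\big|_{w=it}\,\frac{|P(it)|^2}{(w_0^2+t^2)^{l+1}}\,dt.$$
So $S_0$ is the unique maximiser in $\mathcal S(X)$. By Theorem 1.4, maximisers in $\mathcal U_N(X)$ converge to $S_0$.

It remains to show that they exist; compare [6]. Fix a large $N$. By Theorem 1.4(2), Lemma 5.1 and (5.1), $\mathcal G(t)$ is bounded on $\mathcal U_N(X)$ for each $t\in(0,1)$. Since $k_\Delta(t)\le(t/t')^\Delta k_\Delta(t')$ for $t<t'$, the measures $k_\Delta(t)\,d\mu$ are tight. By Helly's theorem, a maximising sequence has a subsequence converging pointwise on $(0,1)$ to an element of $\mathcal U_N(X)$. By (2.1) and Vitali's theorem, the convergence is locally uniform in $\Omega$. So the limit is a maximiser. ∎

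## 6. Comments and remarks

### 6.1. The spectrum in the elastic case

Suppose that $\mathcal G_N\to(S,\nu)$ and that $|S|=1$ on a compact interval $J\subset(-\infty,0)$. Consider the measure $|G_\Delta(y)|\,d\mu_N(\Delta)\,dy$ on $[N,\infty)\times J$. By Lemma 5.1 and (5.4), its total mass tends to $|J|$. Expanding the square and using (5.4) again gives
$$\int_J\int_{\Delta\ge N}\big|e^{i\pi(\Delta-N)}-S(y+i0)\big|^2\,|G_\Delta(y)|\,d\mu_N(\Delta)\,dy\longrightarrow0.$$
Thus the optimal families of Theorem 1.5 and Corollary 5.2 satisfy, in mean square, the quantisation condition predicted in [1, 10, 13].

### 6.2. Limitations

Our theorems concern the crossing equation of a single four-point function. They do not assert that the solutions belong to complete conformal field theories.

We also do not prove that the maximisers at finite $N$ consist of exactly one tower of operators, as expected in [1, 4]. The solutions built in Section 4 have up to three operators in each interval $(N+2k-1,N+2k+1]$, $k\geq1$.

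Finally, the argument through Lemma 4.2 gives no rate of convergence. A rate would be useful for the extrapolations in [13].
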